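# Wave inequalities on graphs: a volume criterion without Laplacian comparison, and the critical exponent of $\mathbb Z^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u\ge v|u|^\sigma$ on infinite weighted graphs. We prove an integral nonexistence criterion that contains both main theorems of Monticelli, Punzo and Somaglia. One form of it needs no hypothesis on the Laplacian of the distance, and doubles their volume exponent on general graphs. We replace their exponential growth condition on $|u|$ by an optimal doubly exponential condition on $u^-$. On $\mathbb Z^N$, nonexistence was known up to Kato's exponent $\frac{N+1}{N-1}$. We show that the critical exponent is larger: it is $7/2$ for $N=2$, $1+\sqrt2$ for $N=3$, and $\frac N{N-2}$ for $N\ge4$.

## 1. Introduction

### Setting

Let $(V,\omega,\mu)$ be an infinite, connected, locally finite weighted graph with symmetric edge weights. Write
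$$\Delta f(x)=\frac1{\mu(x)}\sum_y\omega_{xy}\nabla_{xy}f,\qquad \nabla_{xy}f=f(y)-f(x).$$
As in [1], we assume that $\sum_y\omega_{xy}\le D\mu(x)$, and that $d$ is a pseudometric with finite balls and finite jump size $j=\sup_{x\sim y}d(x,y)$. Fix $x_0\in V$, and put $|x|=d(x,x_0)$ and $B_R=\{|x|\le R\}$. We write $\iint$ for integration with respect to $\mu\otimes dt$. Throughout, $\sigma>1$, $\sigma'=\sigma/(\sigma-1)$, and $v>0$ is measurable.

A *solution* is a very weak solution, in the sense of [1], of
$$u_{tt}-\Delta u\ge v|u|^\sigma\quad\text{on }V\times(0,\infty),\qquad (u,u_t)|_{t=0}=(u_0,u_1).$$
We use only the following consequences of the definition. For each $x$, the functions $u$ and $v|u|^\sigma$ are locally integrable on $[0,\infty)$, and
$$\iint v|u|^\sigma\varphi+\sum_Vu_1\varphi(\cdot,0)\mu\le\iint u\,(\varphi_{tt}-\Delta\varphi)\tag{1}$$
for every $\varphi\ge0$ that is $C^2$ in $t$, has bounded support and satisfies $\varphi_t(\cdot,0)=0$. Solutions are identified if they agree almost everywhere.

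The two sign conditions on the data in [1] are
$$\liminf_{R\to\infty}\Big(\sum_{B_R}u_1^+\mu-\sum_{B_{2R}}u_1^-\mu\Big)\ge0\tag{D}$$
and the stronger condition
$$u_1^-\in\ell^1(V,\mu),\qquad \sum_Vu_1\mu\in[0,\infty].\tag{D$'$}$$
Their two geometric hypotheses, for some $\alpha\in[0,1]$ and all large $|x|$, are
$$(\mathrm L_\alpha)\quad\Delta d(x,x_0)\le C|x|^{-\alpha},\qquad\qquad(\mathrm L'_\alpha)\quad|\Delta d(x,x_0)|\le C|x|^{-\alpha}.$$
Only the case $\alpha=0$ is automatic.

### Previous results

Monticelli, Punzo and Somaglia [1, Theorems 3.1 and 3.4] assume that certain space-time integrals of $v^{-1/(\sigma-1)}$ at scale $R$ are $O(R^{(1+\alpha)\sigma'})$. They conclude that $u=0$ in two situations:

* $u\ge0$, and $(\mathrm L_\alpha)$ and (D) hold;
* $(\mathrm L'_\alpha)$ and (D′) hold, and $\int_0^T\sum_V|u|e^{-\delta|x|}\mu\,dt<\infty$ for some $\delta>0$ and all $T$.

For $v=1$, their volume hypothesis requires $\mu(B_R)\le CR^{\frac{1+\alpha}2\cdot\frac{\sigma+1}{\sigma-1}}$. On $\mathbb Z^N$ it gives Kato's range $\sigma\le\frac{N+1}{N-1}$ [2].

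Later work treats systems [3], damped equations [4] and metric graphs [5]. To my knowledge, the results of [1] remain the best known for the present problem. Integral volume criteria without Laplacian comparison have recently been proved for nonnegative solutions of elliptic and parabolic inequalities, by Gu, Hao, Huang and Sun on graphs [6, 7] and by Qin and Sun on manifolds [8].

### New results

Our growth condition involves only the negative part of $u$:
$$\liminf_{R\to\infty}\ \sigma^{-R/j}\log\Big(1+\int_0^T\sum_{B_R}u^-\mu\,dt\Big)=0\quad\text{for every }T>0.\tag{G}$$

Fix $a>0$ and $R_0\ge1$, and let $Q_R=B_R\times[0,R^a]$. For $1\le s<\infty$ define
$$m_R(x)=\int_0^{R^a}v^{-\frac1{\sigma-1}}\mathbf 1_{(x,t)\notin Q_{R_0}}\,dt,\qquad W_s(R)=\mu(B_R)^{1-1/s}\Big(\sum_{B_R}m_R^s\,\mu\Big)^{1/s}.$$
The function $W_s$ is nondecreasing, and $W_1\le W_s$ by Hölder's inequality.

**Theorem 1.** *Let $u$ be a solution satisfying* (D). *Assume either that $u\ge0$, or that* (G) *holds and $\log W_1(R)=O(R^K)$ for some $K>0$. Suppose that one of the following holds:*

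(a) *$s>1$ and $\beta=2$;*

(b) *$s=1$, $\beta=1+\alpha$, and $(\mathrm L'_\alpha)$ holds;*

(c) *$s=1$, $\beta=1+\alpha$, $(\mathrm L_\alpha)$ holds, and $u\ge0$.*

*If $a\ge\beta/2$ and*
$$\int^\infty\frac{R^{\beta\sigma-1}}{W_s(R)^{\sigma-1}}\,dR=\infty,\tag{2}$$
*then $u=0$.*

Cases (b) and (c) contain the two theorems of [1], as we check in §3.3. Case (a) makes no assumption on $\Delta d$. If $\inf v>0$ and $a=1$, then $W_2(R)\le CR\mu(B_R)$, and case (a) gives the following.

**Corollary 2.** *Suppose that $\inf v>0$ and*
$$\int^\infty\frac{R^\sigma}{\mu(B_R)^{\sigma-1}}\,dR=\infty.$$
*Then every nonnegative solution satisfying* (D) *vanishes. If $\log\mu(B_R)$ grows at most polynomially, then so does every solution satisfying* (D) *and* (G).

For example, $\mu(B_R)\le CR^{\frac{\sigma+1}{\sigma-1}}(\log R)^{\frac1{\sigma-1}}$ suffices. This power of $R$ is twice what [1] allows on a general graph.

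Now let $V=\mathbb Z^N$, with unit nearest-neighbour weights, $\mu=1$ and the Euclidean distance. The normalization $\mu=2N$ of [1] reduces to this one by rescaling $t$ and $u$.

**Theorem 3.** *Let $N\ge2$ and $v=1$, and set*
$$\sigma_2=\frac72,\qquad\sigma_3=1+\sqrt2,\qquad\sigma_N=\frac N{N-2}\quad(N\ge4).$$

(i) *Suppose that $1<\sigma<\sigma_N$, or that $\sigma=\sigma_N$ and $N\notin\{3,4\}$. Then every solution satisfying* (D′) *and* (G) *vanishes.*

(ii) *If $\sigma>\sigma_N$, there is a nonzero bounded solution, smooth in $t$, with $u_1\ge0$.*

The solutions in (ii) belong to the class considered in [1, Theorem 3.4], so $\sigma_N$ is the critical exponent for that class. It exceeds Kato's exponent for every $N\ge2$. It equals the Euclidean Strauss exponent, the positive root of $(N-1)\sigma^2-(N+1)\sigma-2$, only for $N=3,4$.

I do not settle the endpoints $\sigma=\sigma_3$ and $\sigma=\sigma_4$. Conditions (2) and (G) are sharp in the senses described in §3.4, but I do not claim that the volume threshold of Corollary 2 is optimal for $v=1$.

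**Sources of ideas.** The framework is the test function method of Mitidieri and Pohozaev. Testing with bounded monotone functions of the solution is an idea of Boccardo and Gallouët [9]. The telescoping argument in §3.2 appears in [8, Lemma 2.1]. Positive free waves are standard test functions in $\mathbb R^N$ [10, 11]. A recursion over expanding cylinders is used for strongly damped waves in [12]. The lattice wave front was analysed by Schultz [13].

Below, $\eta$ is a fixed smooth nonincreasing function with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$.

## 2. Cutoffs on an arbitrary graph

To avoid hypotheses on $\Delta d$, we let the cutoff depend on the function against which it is tested.

**Lemma 4.** *Let $r$ be large, $3j\le\rho\le r$, $A=B_{r+\rho}\setminus B_r$, and $U:V\to\mathbb R$. Assume one of the following:*

(a) *$1<p<\infty$ and $\beta=2$;*

(b) *$p=1$, $\beta=1+\alpha$, and $(\mathrm L'_\alpha)$ holds;*

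(c) *$p=1$, $\beta=1+\alpha$, $(\mathrm L_\alpha)$ holds, and $U\ge0$.*

*Then there is $\psi:V\to[0,1]$, equal to $1$ on $B_r$ and to $0$ outside $B_{r+\rho}$, such that*
$$-\sum_VU\,\Delta\psi\,\mu\le C\rho^{-\beta}\mu(A)^{1-1/p}\|U\|_{\ell^p(A,\mu)}.$$
*The constant $C$ is independent of $U$, $r$ and $\rho$.*

*Proof.* Put $\chi(x)=\eta(3(|x|-r)/\rho)$. On every edge $|\nabla_{xy}\chi|\le C/\rho$, and $\nabla_{xy}\chi=0$ unless both endpoints lie in $A$.

In cases (b) and (c), take $\psi=\chi$. Then $\Delta\psi=0$ outside $A$. On $A$, Taylor's formula gives
$$-\Delta\psi=3\rho^{-1}|\eta'|\,\Delta d+O(\rho^{-2}).$$
Hence $|\Delta\psi|\le C\rho^{-\beta}$ in case (b), and $-\Delta\psi\le C\rho^{-\beta}$ in case (c). The claim follows in both cases.

In case (a), take $\psi=\chi$ if $U=0$ on $A$. Otherwise put $M=\mu(A)^{-1/p}\|U\|_{\ell^p(A,\mu)}$ and
$$h(z)=\frac{p-1}{2M}\int_{-\infty}^z\Big(1+\frac{|\xi|}M\Big)^{-p}d\xi\in(0,1),\qquad\psi=\min\{1,(2\chi-h(U))^+\}.$$
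Then $\psi=1$ where $\chi=1$, and $\psi=0$ where $\chi=0$.

The truncation is nondecreasing and 1-Lipschitz. So for each edge there are $\tau\in[0,1]$ and $z$ between $U(x)$ and $U(y)$ such that
$$\nabla_{xy}\psi=\tau\big(2\nabla_{xy}\chi-h'(z)\nabla_{xy}U\big).$$
Completing the square gives
$$\nabla_{xy}U\,\nabla_{xy}\psi\le\frac{(\nabla_{xy}\chi)^2}{h'(z)}\le\frac{CM}{\rho^2}\Big[\Big(1+\frac{|U(x)|}M\Big)^p+\Big(1+\frac{|U(y)|}M\Big)^p\Big]\mathbf 1_{x,y\in A}.$$
Summing by parts and using $\sum_y\omega_{xy}\le D\mu(x)$, we obtain
$$-\sum_VU\Delta\psi\,\mu=\frac12\sum_{x,y}\omega_{xy}\nabla_{xy}U\,\nabla_{xy}\psi\le\frac{CM}{\rho^2}\sum_A\Big(1+\frac{|U|}M\Big)^p\mu\le\frac{CM\mu(A)}{\rho^2}.\qquad∎$$

## 3. Proof of Theorem 1

Put $Y(R)=\iint_{Q_R}v|u|^\sigma$.

### 3.1. A priori estimates

**Lemma 5.** *Assume the hypotheses of Theorem 1, with (2) replaced by the finiteness of $W_s(R)$ for all $R$. Suppose that $u\ne0$.*

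(i) *For large $r$ and $3j\le\rho\le r$,*
$$Y(r)\le C(r/\rho)^2\,r^{-\beta}\,W_s(r+\rho)^{1/\sigma'}\big(Y(r+\rho)-Y(r)\big)^{1/\sigma}.\tag{3}$$

(ii) *For each $M>0$ there is $C$ such that $Y(R)\le CR^{-\beta\sigma'}W_s(4R)$ for all large $R$ with $W_s(4R)\le R^M$.*

*Proof of (i).* We have $(r+\rho)^a-r^a\ge cr^{a-1}\rho$ and $2a\ge\beta$. So there is a smooth function $\zeta(t)\in[0,1]$, equal to $1$ for $t\le r^a$ and to $0$ for $t\ge(r+\rho)^a$, with $|\zeta''|\le C(r/\rho)^2r^{-\beta}$.

Apply Lemma 4 to $U=\int u\zeta\,dt$, with
$$\frac1p=\frac1\sigma+\frac1{s\sigma'}.$$
Note that $p>1$ exactly when $s>1$. Use $\varphi=\psi\zeta$ in (1). Since $Y$ is nondecreasing and eventually positive, (D) gives $\sum u_1\psi\mu\ge-Y(r)/2$ for large $r$. Thus
$$\tfrac12Y(r)\le\iint|u|\psi|\zeta''|+C\rho^{-\beta}\mu(A)^{1-1/p}\|U\|_{\ell^p(A,\mu)}.$$

The first integrand vanishes outside $Q_{r+\rho}\setminus Q_r$. By Hölder's inequality and $W_1\le W_s$, its integral is bounded by the right side of (3). For $x\in A$,
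$$|U(x)|\le\Big(\int_0^{(r+\rho)^a}v|u|^\sigma dt\Big)^{1/\sigma}m_{r+\rho}(x)^{1/\sigma'}.$$
Since $1-1/p=(1-1/s)/\sigma'$, Hölder's inequality in $x$ gives
$$\mu(A)^{1-1/p}\|U\|_{\ell^p(A,\mu)}\le\big(Y(r+\rho)-Y(r)\big)^{1/\sigma}W_s(r+\rho)^{1/\sigma'}.$$
Finally $\rho^{-\beta}\le(r/\rho)^2r^{-\beta}$, because $\beta\le2$. This proves (3).

*Proof of (ii).* **Step 1: a crude bound.** We show that, for the radii in question,
$$\log Y(2R)\le CR^K.\tag{4}$$
If $u\ge0$, we take $K=1$ here.

Choose a smooth $\zeta\in[0,1]$, equal to $1$ for $t\le(2R)^a$ and to $0$ for $t\ge(3R)^a$, with $|\zeta''|\le C\zeta^{1/\sigma}$. A fixed high power of a standard cutoff has these properties. For $r\ge3R$ put
$$U=\int u\zeta\,dt,\qquad Z(r)=\sum_{B_r}\mu\int v|u|^\sigma\zeta\,dt,\qquad S(r)=\sum_{B_{r+j}\setminus B_r}U^-\mu.$$
Use $\varphi=\zeta\mathbf 1_{B_r}$ in (1). By (D), the data term is at least $-1$ when $R$ is large. Also
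$$-\sum_VU\,\Delta\mathbf 1_{B_r}\,\mu=\sum_{x\in B_r,\ y\notin B_r}\omega_{xy}(U(x)-U(y))\le D\sum_{B_r\setminus B_{r-j}}|U|\mu+DS(r).$$
Hölder's inequality gives $Z(r)\le1+CZ(r)^{1/\sigma}W_1(r)^{1/\sigma'}+DS(r)$. By Young's inequality,
$$Z(r)\le C\big(1+W_1(r)+S(r)\big).\tag{5}$$
If $u\ge0$, then $S=0$, and (4) follows from $Y(2R)\le Z(3R)$ and $W_1(3R)\le R^M$.

Otherwise, combine (5) with Hölder's inequality $S(r)\le Z(r+j)^{1/\sigma}W_1(r+j)^{1/\sigma'}$. This gives
$$\log(1+S(r))\le Cr^K+\sigma^{-1}\log(1+S(r+j)).$$
Iterating $k$ times,
$$\log(1+S(3R))\le CR^K+\sigma^{-k}\log(1+S(3R+kj)).$$
For fixed $R$, the last term has lower limit $0$ as $k\to\infty$, by (G) with $T=(3R)^a$. Now (5) yields (4).

**Step 2: improving the bound.** Let $I=\lfloor\sqrt{R/(6j)}\rfloor$. Define $r_0=R$ and
$$r_{i+1}=r_i+\frac R{2(i+1)^2}\qquad(0\le i<I).$$
Each step is at least $3j$, and $r_I\le2R$. Put $y_i=R^{\beta\sigma'}Y(r_i)/W_s(4R)$. By (3),
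$$y_i^\sigma\le C(i+1)^{4\sigma}y_{i+1}.$$
Hence $\log y_0\le C+\sigma^{-I}\log y_I$. By (4), $\log y_I\le CR^K$. Since $\sigma^{-I}R^K\to0$ as $R\to\infty$, we get $y_0\le C$. ∎

### 3.2. Conclusion of the proof

Condition (2) forces $W_s$ to be finite. Suppose that $u\ne0$. For large $k$ put
$$R_k=2^k,\qquad Y_k=Y(R_k)>0,\qquad b_k=R_k^{\beta\sigma}W_s(4R_k)^{1-\sigma}.$$
By (2) and the monotonicity of $W_s$, we have $\sum b_k=\infty$. The sum still diverges over $\mathcal K=\{k:b_k\ge2^{-k}\}$.

For $k\in\mathcal K$, the quantity $W_s(4R_k)$ is bounded by a fixed power of $R_k$. Lemma 5(ii) therefore gives $e_k:=b_kY_k^{\sigma-1}\le C$. By (3) with $\rho=r=R_k$, we have $Y_{k+1}\ge Y_k(1+ce_k)$. Thus, for $k\in\mathcal K$,
$$Y_k^{1-\sigma}-Y_{k+1}^{1-\sigma}\ge Y_k^{1-\sigma}\big(1-(1+ce_k)^{1-\sigma}\big)\ge c'b_k.$$
The sequence $Y_k^{1-\sigma}$ is positive and nonincreasing, so $\sum_{\mathcal K}b_k<\infty$. This contradiction proves Theorem 1. ∎

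### 3.3. The theorems of [1] are special cases

Theorem 3.1 of [1] assumes that $\theta_1/\theta_2\ge\beta/2$, and that the integral of $v^{-1/(\sigma-1)}$ over $\{R^{\theta_1}\le|x|^{\theta_1}+t^{\theta_2}\le2R^{\theta_1}\}$ is $O(R^{\beta\sigma'})$. Here we take $a=\theta_1/\theta_2$.

For Theorem 3.4 of [1] we take $a=\beta/2$. Its two volume hypotheses bound the integral of $v^{-1/(\sigma-1)}$ over $Q_{2R}\setminus Q_R$ by $CR^{\beta\sigma'}$. Its growth hypothesis implies (G).

In both cases, summing over geometric scales gives $W_1(R)\le CR^{\beta\sigma'}$. The integrand in (2) is then at least $c/R$.

### 3.4. Sharpness

**Condition (2).** Suppose that $\mu(V)<\infty$, and that $v=v(t)$ is continuous and nonincreasing with $v(2t)\ge cv(t)$. For $a=1$ and $\beta=2$ we have $W_s(R)\asymp Rv(R)^{-1/(\sigma-1)}$. So (2) says that $\int^\infty t^\sigma v\,dt=\infty$.

If this integral converges, define $u=u(t)$ by $u''=\varepsilon(1+t)^\sigma v$ and $u(0)=u'(0)=0$. Then $0\le u\le C\varepsilon t$, so $u$ is a nonzero solution for small $\varepsilon$. In this family, (2) is therefore necessary and sufficient for nonexistence.

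**Condition (G).** The value $0$ in (G) cannot be replaced by any positive upper bound. On $\mathbb Z$, let $w$ be the even function determined by $w(0)=\varepsilon>0$ and $\Delta w=w^\sigma$. It is positive and increasing for $k\ge0$, and
$$w(k+1)\le3\max\{1,w(k)\}^\sigma.$$
Given $k_0$, choose $\varepsilon$ so small that $w(k_0)\le1$. Then $\log w(k)\le\frac{\log3}{\sigma-1}\sigma^{k-k_0}$ for $k\ge k_0$. So $u=-w$ is a stationary solution with $v=1$, for which the lower limit in (G) is at most $C\sigma^{-k_0}$. All other hypotheses of Corollary 2 hold.

## 4. Nonexistence on $\mathbb Z^N$

From now on,
$$r=|x|,\qquad q=r-t,\qquad n=\frac{N-1}2.$$
Let $\Box$ be the wave operator of $\mathbb R^N$, and $\Box_d=\partial_t^2-\Delta$ that of the lattice. For smooth $\varphi$, Taylor's formula gives
$$|\Box_d\varphi-\Box\varphi|(x,t)\le C\sup_{|y-x|\le1}|\nabla_y^4\varphi(y,t)|.\tag{6}$$

Suppose that $u\ne0$ satisfies the hypotheses of Theorem 3(i). Take $a=1$. Case (a) of Lemma 5(ii) gives
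$$Y(R)\le CR^\kappa,\qquad\kappa=N+1-2\sigma'.\tag{7}$$
By Corollary 2 we may assume that $\kappa>0$.

Let $L$ be large, and let $\varphi$ be a test function with $0\le\varphi\le1$ and $\varphi=1$ on $Q_{L/4}$. By (D′), the data term in (1) is at least $-Y(L/4)/2$. Hence
$$Y(L/4)\le\iint|u|^\sigma\varphi\le2\iint|u|\,|\Box_d\varphi|.\tag{8}$$

### 4.1. Averaged plane waves

Fix an even $g\in C_c^\infty((-1,1))$ with $0\le g\le1$ and $g=1$ on $[-\frac12,\frac12]$. With normalized measure on the sphere, put
$$\Phi_L(x,t)=\int_{S^{N-1}}g\Big(\frac{t-x\cdot\theta}L\Big)d\theta.$$
Then $\Box\Phi_L=0$, $0\le\Phi_L\le1$ and $|\nabla^4\Phi_L|\le CL^{-4}$. The function $\Phi_L$ is even in $t$, equals $1$ on $Q_{L/4}$, and vanishes for $q\le-L$. Substituting $x\cdot\theta=r-y$ gives
$$\Phi_L=c_Nr^{1-2n}\int_0^{2r}g\Big(\frac{q-y}L\Big)y^{n-1}(2r-y)^{n-1}dy.\tag{9}$$

Put $H=L+|q|$. In the coordinates $(r,q)$, for $r\ge4L$ and $t\ge0$, the function $\varphi=\Phi_L$ satisfies
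$$|\partial_r^i\partial_q^k\varphi|\le C_{ik}\,L\,r^{-n-i}H^{n-1-k}.\tag{10}$$
Indeed, $2r-y\asymp r$ and $H\le2r$ wherever the integrand of (9) is nonzero. For $q\le2L$, differentiate (9) directly. For $q\ge2L$, first substitute $y=q-z$ and then differentiate.

In these coordinates,
$$\Box=-2\partial_r\partial_q-\partial_r^2-\frac{2n}r(\partial_r+\partial_q).$$
So any function $\varphi(r,q)$ that satisfies (10) and vanishes for $q\le-L$ also satisfies
$$|\Box\varphi|\le CLr^{-n-1}H^{n-2},\qquad|\nabla_x^4\varphi|\le CLr^{-n}H^{n-5}\qquad(r\ge4L).\tag{11}$$

### 4.2. A recursion between the scales $L$ and $L^3$

Take $\varphi=\Phi_L\,\eta(r/L^3)$. It satisfies (10), and $\Box\varphi=0$ for $r\le L^3$. By (6), (11) and $H\ge L$,
$$|\Box_d\varphi|\le CL^{-2}(L+r)^{-n}H^{n-2}.$$
For $r\le5L$ this follows instead from $|\nabla^4\Phi_L|\le CL^{-4}$. The support of $\Box_d\varphi$ is covered by the sets
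$$A_S=\{S\le L+r<2S,\ 0\le t\le r+2L\}\subset Q_{3S},\qquad S=2^iL\le3L^3,\quad i\ge0.$$

Put
$$b=\min\{1,\ n-1/\sigma\},\qquad\vartheta=1-b+\kappa/\sigma'>0.$$
In our range $n-1/\sigma\ne1$, since equality occurs only for $N=4$ and $\sigma=2$. Therefore
$$\|\Box_d\varphi\|_{L^{\sigma'}(A_S)}\le CL^{-2}S^{-n+N/\sigma'}\Big(\int_L^{3S}H^{(n-2)\sigma'}dH\Big)^{1/\sigma'}\le CL^{b-3}S^\vartheta.$$
Set $\delta=3\kappa/\sigma'-2b$. By (8) and Hölder's inequality,
$$Y(L/4)\le CL^\delta\sum_S\Big(\frac S{L^3}\Big)^\vartheta\Big(\iint_{A_S}|u|^\sigma\Big)^{1/\sigma}\le CL^\delta\,Y(9L^3)^{1/\sigma}.\tag{12}$$

Let $\gamma=\limsup_{R\to\infty}\log Y(R)/\log R$. Then $0\le\gamma\le\kappa$ by (7), and (12) implies
$$\delta+(3/\sigma-1)\gamma\ge0.\tag{13}$$

**The case $N=2$.** Here $\kappa>0$ means $\sigma>3$, and $\delta=2-7/\sigma$. So (13) is impossible for $\sigma<7/2$.

If $\sigma=7/2$, then (12) reads $Y(R)\le CY(CR^3)^{2/7}$. Iterating $i$ times and using (7), we get
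$$\log Y(R)\le C+C(6/7)^i\log(CR).$$
Letting $i\to\infty$ shows that $\iint|u|^\sigma<\infty$. The middle expression in (12) then tends to $0$ as $L\to\infty$. Indeed, the term $S=L$ is $O(L^{-2\vartheta})$, and all other $A_S$ lie in $\{r\ge L\}$. Hence $u=0$, a contradiction.

**The case $N\ge3$.** Here $\sigma<3$, so the left side of (13) is strictly increasing in $\gamma$. At $\gamma=\kappa$ it equals $2(\kappa-b)$.

For $N=3,4$ we have $b=n-1/\sigma$, and $\kappa<b$ is equivalent to $(N-1)\sigma^2-(N+1)\sigma-2<0$. For $N\ge5$ we have $b=1$, and $\kappa<b$ is equivalent to $\sigma<N/(N-2)$. Thus (13) fails whenever $\sigma<\sigma_N$.

In the remaining case $N\ge5$, $\sigma=\sigma_N$, inequality (13) forces $\gamma=\kappa=1$.

### 4.3. The endpoint for $N\ge5$

We show that $\gamma<1$. By (7) with $\kappa=1$ and Hölder's inequality, every set $E\subset Q_{3S}$ of measure at most $\varepsilon S^{N+1}$ satisfies
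$$\iint_E|u|\le C\varepsilon^{1/\sigma'}S^3.\tag{14}$$

For $R\ge2L^2$ put
$$\Psi=\Phi_L\Big[1-\big(1-\eta(r/L^2)\big)\eta(q/\sqrt r)\Big],\qquad\varphi=\Psi\,\eta(r/R).$$
The bracket equals $1$ near $t=0$ and on $Q_{L/4}$, so (8) applies. Where $r\ge L^2$ and a derivative of $\eta(q/\sqrt r)$ is nonzero, we have $H\asymp\sqrt r$. Hence $\varphi$ satisfies (10), uniformly in $L$ and $R$.

On the support of $\varphi$ we have $H\ge\sqrt{r/2}$. Since $n\ge2$, estimates (6) and (11) give
$$|\Box_d\varphi-\Box\varphi|\le CL(L+r)^{-7/2},\qquad|\Box\varphi|\le CLr^{-3}(\mathbf 1_E+\mathbf 1_{G_R}),$$
where
$$E=\{r\ge L^2,\ |q|\le2\sqrt r\},\qquad G_R=\{R\le r\le2R,\ t\le r\}.$$
The set $E\cap A_S$ has measure $O(S^{N+1/2})$. Summing (14) over $S=2^iL$, $i\ge0$, we obtain from (8)
$$Y(L/4)\le\iint|u|^\sigma\varphi\le CL^{1-\frac1{2\sigma'}}+CLR^{-3}\iint_{G_R}|u|.\tag{15}$$

Fix $L$. By (14), the last term is bounded in $R$. Therefore $\iint|u|^\sigma\Psi<\infty$.

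Now fix $\varepsilon\in(0,1)$, and let $G_R'=G_R\cap\{t\le(1-\varepsilon)r\}$. For large $R$, formula (9) gives $\Psi=\Phi_L\ge c_\varepsilon L/R$ on $G_R'$. So $\iint_{G_R'}|u|^\sigma=o(R)$, and Hölder's inequality gives $\iint_{G_R'}|u|=o(R^3)$. By (14), the rest of $G_R$ contributes at most $C\varepsilon^{1/\sigma'}R^3$.

Since $\varepsilon$ is arbitrary, the last term of (15) tends to $0$ as $R\to\infty$. Thus $\gamma\le1-\frac1{2\sigma'}$. This contradiction proves Theorem 3(i). ∎

## 5. Global solutions on $\mathbb Z^N$

Put $\ell=(T^2+r^2)^{1/2}$, where $T$ is a large constant. Then $|\nabla^i\ell|\le C_i\ell^{1-i}$ uniformly in $T$.

### 5.1. The case $N\ge4$

Here the standard stationary supersolution works. Let $k=2/(\sigma-1)<N-2$. Then
$$\Box\ell^{-k}\ge k(N-2-k)\ell^{-k-2},\qquad|\nabla^4\ell^{-k}|\le C\ell^{-k-4}.$$
By (6), $\Box_d\ell^{-k}\ge c\ell^{-k\sigma}$ for large $T$. A small positive multiple of $\ell^{-k}$ is therefore a solution, with $u_1=0$.

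### 5.2. The cases $N=2,3$: parameters

Choose $\nu\in(0,\frac12)$ such that
$$\sigma(n+\nu)>n+\nu+2,\qquad\sigma(n+\nu/3)>n+\nu+4/3.$$
For $N=3$ and $\sigma>1+\sqrt2$, take $\nu=1/\sigma$. For $N=2$ and $\sigma>7/2$, take $\nu$ close to $1/2$.

Put $\rho=2+r+t$ and $h=\rho^{1/3}+|q|$, so that $\rho^{1/3}\le h\le2\rho$. For a sufficiently small $\varepsilon\in(0,\frac12)$,
$$(\rho^{-n}h^{-\nu})^\sigma\le C\rho^{-n-1-\nu-2\varepsilon}h^{-1}.\tag{16}$$
Both sides are monomials in $\rho$ and $h$, so it suffices to check this at $h=\rho$ and at $h=\rho^{1/3}$. These two cases are the two conditions on $\nu$.

We first construct an explicit supersolution. We then add a free lattice wave to make its initial velocity positive.

**Lemma 6.** *There is a smooth function $z$ with*
$$|z|\le C\rho^{-n-\nu},\qquad|z_t(x,0)|\le C(1+r)^{-n-\nu-1},\qquad\Box_dz\ge c\rho^{-n-1-\nu-2\varepsilon}h^{-1}.$$

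*Proof.* Let $k=n+\nu$ and $z_0=(t+\ell)^{-k}$. We have $|\nabla\ell|\le1$, and the Euclidean Laplacian of $\ell$ is at least $1/\ell$. Hence
$$\Box z_0\ge k(t+\ell)^{-k-1}\ell^{-1},\qquad|\nabla^4z_0|\le C(t+\ell)^{-k-1}\ell^{-3}.$$
For $T$ large and fixed, (6) gives $\Box_dz_0\ge c\rho^{-k-2}$.

Next put $p=r+t$ and $J=(p^{2/3+2\varepsilon}+q^2)^{1/2}$. Define
$$Z=p^{-\nu-\varepsilon}\operatorname{arsinh}\frac q{p^{1/3+\varepsilon}},\qquad z_1=(1-\eta(p))\,\eta(4|q|/p)\,r^{-n}Z.$$
On the support of $z_1$ we have $r\asymp t\asymp p\asymp\rho$. So $z_1$ is smooth, vanishes near $t=0$, and satisfies $|z_1|\le C\rho^{-k}$.

Consider the region where $p$ is large and $|q|<p/4$. Both cutoffs equal $1$ there. In the coordinates $(p,q)$ we have $Z_q=p^{-\nu-\varepsilon}/J$, and $J$ increases with $p$. Thus
$$\Box z_1=-4r^{-n}Z_{pq}+n(n-1)r^{-n-2}Z\ge cp^{-k-1-\varepsilon}J^{-1}-Cp^{-k-2}.$$
The error in (6) is $O(p^{-k-\varepsilon}J^{-4}\log p)$. Since $J^3\ge p^{1+3\varepsilon}$, it is absorbed by the positive term. Using $J\le C\rho^\varepsilon h$, we get
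$$\Box_dz_1\ge c\rho^{-k-1-2\varepsilon}h^{-1}-C\rho^{-k-2}.$$
Outside this region we have $h\asymp\rho$ and $\Box_dz_1=O(\rho^{-k-2})$. So the same inequality holds everywhere after enlarging $C$. Take $z=z_1+Az_0$ with a large constant $A$. ∎

The next proof uses two classical estimates.

* **Stationary phase** [14, §7.7]. Consider an integral $\int e^{i\Lambda F}b$ over a compact $m$-dimensional manifold, where $F$ has only nondegenerate critical points. It equals a sum of terms $c\,\Lambda^{-m/2}e^{i\Lambda F(\theta_0)}$ over the critical points $\theta_0$, plus $O(\Lambda^{-m/2-1})$. The coefficients depend smoothly on parameters. The error is uniform for parameters in a compact set and for $b$ bounded in $C^\infty$.
* **Van der Corput's lemma** [15, Chapter VIII, §1.2]. On a fixed interval, $|\int e^{i\phi}b|\le C\Lambda^{-1/k}\|b\|_{C^1}$ if $|\phi^{(k)}|\ge\Lambda$ and either $k=2$, or $k=1$ and $\phi'$ is monotone.

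**Lemma 7.** *There is a real function $w$, smooth in $t$, with*
$$\Box_dw=0,\qquad w_t(x,0)\ge c(1+r)^{-n-\nu-1},\qquad|w|\le C\rho^{-n}h^{-\nu}.$$

*Proof.* Let $\chi\ge0$ be a nonzero Schwartz function on $\mathbb R^N$ whose Fourier transform is supported in a sufficiently small ball about $0$. Since $n+\nu+1<N$, the function $f=\chi*|\cdot|^{-n-\nu-1}$ is well defined. It satisfies
$$f\ge c(1+r)^{-n-\nu-1},\qquad\hat f=c\,|\xi|^{\nu-n}\hat\chi.$$
Let $\Omega(\xi)=\big(\sum_i4\sin^2(\xi_i/2)\big)^{1/2}$ and
$$w(x,t)=(2\pi)^{-N}\int e^{ix\cdot\xi}\,\frac{\sin t\Omega(\xi)}{\Omega(\xi)}\,\hat f(\xi)\,d\xi.$$
Then $w$ is real, $\Box_dw=0$ and $w_t(\cdot,0)=f$. It remains to bound $w$.

Decompose the integral smoothly into dyadic pieces $\Omega\asymp\lambda$. Only small $\lambda$ occur. Write $x=re$ with $|e|=1$, and substitute $2\sin(\xi_i/2)=\lambda s\theta_i$ with $\theta\in S^{N-1}$. This gives $w=\sum_{\lambda,\pm}\lambda^{n+\nu}I_\lambda^\pm$, where
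$$I_\lambda^\pm=\int_{1/2}^2\int_{S^{N-1}}e^{i\lambda s\,(rF(\theta,e,\lambda^2s^2)\pm t)}\,a_\lambda^\pm(s,\theta)\,d\theta\,ds.$$
The amplitudes are uniformly bounded in $C^\infty$ and vanish near $s=1/2$ and $s=2$. The function $F$ is smooth and odd in $\theta$, and
$$F(\theta,e,\tau)=e\cdot\theta+\frac\tau{24}\sum_ie_i\theta_i^3+O(\tau^2).$$
We claim that
$$|I_\lambda^\pm|\le C(\lambda\rho)^{-n}(1+\lambda h)^{-1/2}.\tag{17}$$
This is trivial if $\lambda\rho\le1$, so assume that $\lambda\rho>1$.

If $t\ge2r$, the $s$-derivative of the phase has modulus at least $c\lambda\rho$, and its higher derivatives are $O(\lambda\rho)$. Two integrations by parts give the bound $C(\lambda\rho)^{-2}$. This implies (17), because $n\le1$.

If $t<2r$, then $r\asymp\rho$. For small $\tau$, the function $F(\cdot,e,\tau)$ is a small perturbation of $e\cdot\theta$. It therefore has exactly two critical points, which are nondegenerate and depend smoothly on $(e,\tau)$. Its critical values are $\pm G(e,\tau)$, where
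$$G(e,\tau)=1+\frac\tau{24}\sum_ie_i^4+O(\tau^2),\qquad\sum_ie_i^4\ge\frac1N.$$
Apply stationary phase in $\theta$. The error is $O((\lambda r)^{-n-1})$, which is bounded by the right side of (17). The main terms have the form $(\lambda r)^{-n}\int e^{\pm i\phi(s)}b(s)\,ds$, with $b$ bounded in $C^1$ and
$$\phi(s)=\lambda s\big(rG(e,\lambda^2s^2)\pm t\big).$$
These phases satisfy
$$\phi''\asymp\lambda^3r,\qquad\phi'=\lambda(r\pm t)+O(\lambda^3r),\qquad|r\pm t|\ge|q|.$$
Apply van der Corput's lemma with $k=1$ if $|q|$ exceeds a large multiple of $\lambda^2r$, and with $k=2$ otherwise. Together with the trivial bound, this shows that the $s$-integrals are at most
$$C(1+\lambda^3r+\lambda|q|)^{-1/2}\le C(1+\lambda h)^{-1/2}.$$
This proves (17).

Since $0<\nu<1/2$, summing over dyadic $\lambda$ gives
$$|w|\le C\rho^{-n}\sum_\lambda\lambda^\nu(1+\lambda h)^{-1/2}\le C\rho^{-n}h^{-\nu}.\qquad∎$$

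*End of the proof of Theorem 3(ii).* For a large constant $A'$, the function $\tilde u=z+A'w$ has $\tilde u_t(\cdot,0)>0$ and $|\tilde u|\le C\rho^{-n}h^{-\nu}$. By (16) and Lemma 6,
$$|\tilde u|^\sigma\le C\,\Box_dz=C\,\Box_d\tilde u.$$
Since $\sigma>1$, a small positive multiple of $\tilde u$ is the required solution. ∎
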